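# The interaction-flip identity as an exact derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contucci, Giardinà and Giberti proved an overlap identity for Gaussian spin glasses by computing, and separately bounding, the variance of the change in free energy under a flip of the couplings. We give a direct proof. Their overlap polynomial is nonnegative and, after multiplication by a sine and by the volume, it is the derivative of the mean overlap. The theorem then follows from the fundamental theorem of calculus, with the optimal rate. The proof uses one Gaussian integration by parts and no fluctuation estimate.

## 1. The theorem

Let $\Lambda'\subseteq\Lambda$ be finite sets of sites, and put $N=|\Lambda'|\ge1$. For $\sigma\in\{-1,1\}^\Lambda$ and nonempty $X\subseteq\Lambda$, write $\sigma_X=\prod_{i\in X}\sigma_i$. Let all the couplings $J_X,J'_X$ be independent centered Gaussians, with $J_X$ and $J_X'$ of variance $\Delta_X^2$. Assume thermodynamic stability:
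$$\sum_{X\subseteq\Lambda'}\Delta_X^2\le \bar c\,N,$$
where $\bar c$ does not depend on the volumes. The overlap in $\Lambda'$ is
$$c(\sigma,\tau)=\frac1N\sum_{X\subseteq\Lambda'}\Delta_X^2\,\sigma_X\tau_X,\qquad\text{so that }|c|\le\bar c .$$

Fix $\beta>0$, and let $\omega_t$ be the Gibbs measure proportional to $e^{-\beta H_t}$, where
$$H_t(\sigma)=-\sum_{X\subseteq\Lambda'}(J_X\cos t+J'_X\sin t)\,\sigma_X+K(\sigma),\qquad K(\sigma)=-\sum_{X\subseteq\Lambda,\ X\not\subseteq\Lambda'}J_X\sigma_X .$$
Thus $H_0$ is the original Hamiltonian, and $H_\pi$ has the couplings inside $\Lambda'$ flipped.

Write $\langle\,\cdot\,\rangle_{t_1,\dots,t_k}=\mathbb E\,(\omega_{t_1}\otimes\dots\otimes\omega_{t_k})(\,\cdot\,)$ and $c_{ab}=c(\sigma^a,\sigma^b)$. Define
$$q(t,s)=\langle c_{12}\rangle_{t,s},\qquad R(t,s)=\langle c_{12}^2\rangle_{t,s}-2\langle c_{12}c_{23}\rangle_{s,t,s}+\langle c_{12}c_{34}\rangle_{t,s,s,t}.$$

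The main theorem of Contucci, Giardinà and Giberti [1, Theorem 1], in which $\beta$ is absorbed into the couplings, states that
$$I:=\int_0^\pi\!\!\int_0^\pi\sin^2(t-s)\,R(t,s)\,ds\,dt\longrightarrow0\qquad\text{as }\Lambda,\Lambda'\nearrow\mathbb Z^d. \tag{1}$$
We prove the following finite-volume statement, which contains (1).

**Theorem 1.** *For all $t$ and $s$,*
$$R(t,s)\ge0\qquad\text{and}\qquad \partial_s q(t,s)=\beta^2N\sin(t-s)\,R(t,s). \tag{2}$$
*Consequently, for every $t\in[0,\pi]$,*
$$\int_0^\pi|\sin(t-s)|\,R(t,s)\,ds=\frac{2q(t,t)-q(t,0)-q(t,\pi)}{\beta^2N}, \tag{3}$$
*and*
$$0\le I\le\frac{4\pi\bar c}{\beta^2N}.$$

We need neither translation invariance nor any relation between the sizes of $\Lambda'$ and $\Lambda$. The $\Delta_X$ may depend on the volumes, so mean-field models are included.

## 2. Earlier work and what is new

**Existing proofs.** The proof in [1] has two parts. The variance of the free energy difference between $H_0$ and $H_\pi$ is first computed by repeated Gaussian integration by parts (Lemma 1 and Appendix 1 there). It is then bounded using an exponential concentration inequality, proved by a second interpolation (Lemma 2 there). The sequel [2] follows the same plan with a martingale bound. Both arguments implicitly give $I=O(1/N)$. The Gaussian Poincaré inequality would shorten the second part, but would leave the first unchanged. I know of no published proof of (1) with a different plan.

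**A route through disorder chaos.** Consider two Edwards–Anderson systems whose couplings have a fixed correlation in $(0,1)$. Chatterjee [3, Theorem 1.7] showed that the expected thermal variance of their bond overlap is $O(N^{-1/2})$. His proof uses complete monotonicity along the Ornstein–Uhlenbeck flow, and it contains the analogue of (2) for positive correlations. Chen and Panchenko [5, Theorem 1], building on [4], gave a more elementary and more general proof of that bound.

These results do not state (1). However, $R$ is at most the expected thermal variance, so the Chen–Panchenko argument can be adapted to prove (1). This is the shortest route I can extract from the literature. One splits the two disorders into three independent Gaussian families, with a sign change for negative correlations. One then integrates by parts, bounds the remaining Gaussian term by a moment estimate, and compares $R$ with the variance. This gives the rate $N^{-1/2}$.

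**What is new.** The observation of this note is that no Gaussian term needs to be estimated. On the circle, the term produced by integration by parts is an exact derivative in the variable over which (1) integrates. This removes both parts of the proof in [1]. It also avoids the splitting, the moment estimate and the loss of $\sqrt N$ in the chaos route. Apart from $R\ge0$, the only inequalities used are $|c|\le\bar c$ and $\sin^2\le|\sin|$.

The ingredients are classical. The derivative formula in (2) is an instance of Price's theorem [6]. We prove it using the independence of position and velocity on the Gaussian circle, as in the Maurey–Pisier argument [7]. The expression of $R$ through truncated correlations is remarked on in [1], but is not used in the proof there. Recognizing an overlap polynomial as $1/N$ times the derivative of a bounded quantity is familiar from stochastic stability [8, 9], where the parameter is the temperature or the strength of a perturbation.

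Section 3 is the complete proof of Theorem 1. Sections 4 and 5 are supplements: they give a pointwise bound and a proof of the companion energy identity [1, Theorem 2].

## 3. Proof of Theorem 1

We use Gaussian integration by parts: $\mathbb E[z_if(z)]=\mathbb E[\partial_if(z)]$ when $z$ is a standard Gaussian vector and $f$ is smooth, with $f$ and $\nabla f$ of at most polynomial growth.

Put $\kappa=\beta^2N$ and $v(\sigma)=(\beta\Delta_X\sigma_X)_{X\subseteq\Lambda'}$, so that $v(\sigma)\cdot v(\tau)=\kappa\,c(\sigma,\tau)$. Then
$$\omega_t(\sigma)\propto e^{g_t\cdot v(\sigma)-\beta K(\sigma)},\qquad g_t=g\cos t+g'\sin t,$$
where $g,g'$ are standard Gaussian vectors and $g,g',K$ are independent. Let
$$m_t=\omega_t(v),\qquad A_t=\omega_t(vv^{\mathsf T})-m_tm_t^{\mathsf T}$$
be the mean and covariance matrix of $v$. For fixed $K$ they are smooth functions of $g_t$. By the quotient rule, $A_t$ is the Jacobian of $m_t$ with respect to $g_t$. Both are bounded uniformly in $g_t$ and $K$, which justifies differentiating under $\mathbb E$ below.

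**Step 1: $R$ is a trace.** Multiplying out $A_tA_s$ gives
$$\kappa^{-2}\,\mathbb E\operatorname{tr}(A_tA_s)=\langle c_{12}^2\rangle_{t,s}-\langle c_{12}c_{23}\rangle_{s,t,s}-\langle c_{12}c_{23}\rangle_{t,s,t}+\langle c_{12}c_{34}\rangle_{t,s,s,t}. \tag{4}$$
The two middle terms are equal because $(g_t,g_s)$ and $(g_s,g_t)$ have the same law. So (4) equals $R(t,s)$. The trace of a product of two positive semidefinite matrices is nonnegative, and hence $R\ge0$.

**Step 2: the trace is a derivative.** The vectors $g_s$ and $\dot g_s=-g\sin s+g'\cos s$ are independent standard Gaussians, and
$$g_t=\cos(t-s)\,g_s+\sin(t-s)\,\dot g_s .$$
Condition on $g_s$ and $K$. Then $A_s$ is constant, while $m_t$ has Jacobian $\sin(t-s)A_t$ with respect to $\dot g_s$. Integration by parts in $\dot g_s$ gives
$$\mathbb E[m_t\cdot A_s\dot g_s]=\sin(t-s)\,\mathbb E\operatorname{tr}(A_tA_s). \tag{5}$$
By the chain rule, the left side is $\partial_s\mathbb E[m_t\cdot m_s]=\kappa\,\partial_sq(t,s)$. By Step 1, the right side is $\kappa^2\sin(t-s)R(t,s)$. This proves (2).

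**Step 3: integrate.** For $t\in[0,\pi]$, the factor $\sin(t-s)$ is nonnegative for $s\in[0,t]$ and nonpositive for $s\in[t,\pi]$. Integrating (2) over these two intervals gives (3). Since $|q|\le\bar c$, the right side of (3) is at most $4\bar c/\kappa$. Using $\sin^2\le|\sin|$ and integrating over $t$ gives $0\le I\le4\pi\bar c/\kappa$. $\qquad\blacksquare$

**The rate is optimal.** Take the random field model, with $\Delta_X=1$ for singletons and $\Delta_X=0$ otherwise. Then $A_t$ is diagonal with entries $\beta^2\operatorname{sech}^2(\beta g_{t,i})$, so
$$R(t,s)=\frac1N\,\mathbb E\big[\operatorname{sech}^2(\beta g_{t,1})\operatorname{sech}^2(\beta g_{s,1})\big].$$
Hence $NI$ is a positive constant independent of $N$.

## 4. Supplement: a pointwise bound

A second integration by parts bounds the integrand of (1) itself. In this section $K$ may be replaced by any family $K_t(\sigma)$ independent of $(g,g')$. Put $\bar R(t,s)=\frac12\big(R(t,s)+R(s,t)\big)$. In the setting of Section 1, $\bar R=R$.

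**Proposition 2.** *For all $t$ and $s$,*
$$0\le\sin^2(t-s)\,\bar R(t,s)\le\frac{2\bar c}{\beta^2N}.$$

*Proof.* Equations (4) and (5) hold with the same proofs, and (4) now equals $\bar R(t,s)$. This gives the lower bound.

Let $W_t=\dot g_t\cdot m_t$. Since $\dot g_t$ is independent of $m_t$,
$$\mathbb EW_t^2=\mathbb E|m_t|^2\le\kappa\bar c. \tag{6}$$
We have $\dot g_t=-\sin(t-s)\,g_s+\cos(t-s)\,\dot g_s$. So, at fixed $g_s$, the gradient of $W_t$ with respect to $\dot g_s$ is $\cos(t-s)\,m_t+\sin(t-s)A_t\dot g_t$. Integrate by parts in $\dot g_s$, and then apply (5) with $t$ and $s$ exchanged:
$$\begin{aligned}\mathbb E[W_sW_t]&=\cos(t-s)\,\mathbb E[m_s\cdot m_t]+\sin(t-s)\,\mathbb E[m_s\cdot A_t\dot g_t]\\&=\kappa\cos(t-s)\,q(t,s)-\kappa^2\sin^2(t-s)\,\bar R(t,s).\end{aligned}$$
By (6) and Cauchy–Schwarz, $|\mathbb E[W_sW_t]|\le\kappa\bar c$. Together with $|q|\le\bar c$, this gives the upper bound. $\qquad\blacksquare$

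The formula for $\mathbb E[W_sW_t]$ is the one computed in [1, Appendix 1], where it is used only after integration over $t$ and $s$.

Proposition 2 also covers couplings with nonzero means $\mu_X$. Rotating these couplings adds the deterministic term $-(\cos t+\sin t)\sum_{X\subseteq\Lambda'}\mu_X\sigma_X$ to $K$. The weight $\sin^2(t-s)$ is symmetric, so $0\le I\le2\pi^2\bar c/(\beta^2N)$ for every choice of means. In [2, Theorem 2], the limit (1) for this model is obtained after averaging over the strength of the means, and under the assumption $|\Lambda'|/|\Lambda|\to a>0$. Neither restriction is needed.

## 5. Supplement: the internal-energy identity

For completeness we also prove [1, Theorem 2]. Here we keep the strategy of [1] and only shorten the computation.

Take $\Lambda'=\Lambda$, so that $K=0$. Write $+$ and $-$ for the angles $0$ and $\pi$, and set
$$\begin{aligned}P={}&\langle c_{12}^2\rangle_{++}-\langle c_{12}^2\rangle_{+-}-6\langle c_{12}c_{23}\rangle_{+++}+2\langle c_{12}c_{23}\rangle_{+-+}-4\langle c_{12}c_{23}\rangle_{++-}\\&+6\langle c_{12}c_{34}\rangle_{++++}+4\langle c_{12}c_{34}\rangle_{+++-}-\langle c_{12}c_{34}\rangle_{++--}-\langle c_{12}c_{34}\rangle_{+-+-}.\end{aligned}$$
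Let $f_N(\beta)=N^{-1}\log\sum_\sigma e^{-\beta H_0(\sigma)}$. As in the proof in [1], the limit $N\to\infty$ is taken along volumes for which the pressure exists: $\mathbb Ef_N(\beta)\to p(\beta)$ for all $\beta>0$.

For translation-invariant models on cubes, this convergence follows by superadditivity [10]. Indeed, Jensen's inequality shows that $N\,\mathbb Ef_N$ is superadditive over disjoint volumes and that $0\le\mathbb Ef_N\le\log2+\beta^2\bar c/2$. Packing a large cube with smaller ones then shows that $\mathbb Ef_N$ tends to its supremum over cubes.

**Theorem 3** ([1, Theorem 2]). *We have $P\to0$ at every $\beta>0$ where the convex function $p$ is differentiable, and hence for almost every $\beta$.*

*Proof.* Regard $u=m_++m_-$ as a function of $g$. Its Jacobian is the symmetric matrix $B=A_+-A_-$. Since $|v(\sigma)|$ does not depend on $\sigma$,
$$\operatorname{tr}B=|m_-|^2-|m_+|^2,\qquad \nabla\operatorname{tr}B=-2(A_+m_++A_-m_-).$$
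Two integrations by parts, followed by the symmetry $g\to-g$, give
$$\begin{aligned}\mathbb E(g\cdot u)^2-\mathbb E|u|^2&=\mathbb E\sum_{i,j}\partial_i\partial_j(u_iu_j)=\mathbb E\big[\operatorname{tr}(B^2)+(\operatorname{tr}B)^2+2u\cdot\nabla\operatorname{tr}B\big]\\&=2\,\mathbb E\big[\operatorname{tr}(A_+^2-A_+A_-)+|m_+|^2(|m_+|^2-|m_-|^2)-4\,m_+\cdot A_+u\big].\end{aligned}$$
In overlap notation,
$$\begin{aligned}\kappa^{-2}\,\mathbb E\operatorname{tr}(A_+^2-A_+A_-)&=R(0,0)-R(\pi,0),\\ \kappa^{-2}\,\mathbb E\big[|m_+|^2|m_\pm|^2\big]&=\langle c_{12}c_{34}\rangle_{++\pm\pm},\\ \kappa^{-2}\,\mathbb E[m_+\cdot A_+m_\pm]&=\langle c_{12}c_{23}\rangle_{++\pm}-\langle c_{12}c_{34}\rangle_{+++\pm}.\end{aligned}$$
Collecting terms gives
$$2\kappa^2P=\mathbb E(g\cdot u)^2-\mathbb E|u|^2 .$$
Since $|u|^2\le4\kappa\bar c$, it remains to show that $g\cdot u/N\to0$ in $L^2$.

The variable $W_t$ of Section 4 is the $t$-derivative of $\log\sum_\sigma e^{g_t\cdot v(\sigma)}$. Thus $\int_0^{\pi/2}W_t\,dt$ is the difference of two independent copies of $Nf_N(\beta)$. By (6),
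$$2N^2\operatorname{Var}f_N(\beta)\le(\pi/2)^2\beta^2\bar cN .$$
Hence $f_N(\beta)\to p(\beta)$ in $L^2$ for every $\beta>0$.

By convexity, $f_N'(\beta)$ lies between the two difference quotients $\big(f_N(\beta\pm h)-f_N(\beta)\big)/(\pm h)$, where $0<h<\beta$. Letting first $N\to\infty$ and then $h\to0$ shows that $f_N'(\beta)\to p'(\beta)$ in $L^2$.

Finally, $g\cdot m_+=\beta Nf_N'(\beta)$, and $-g\cdot m_-$ has the same law. After division by $N$, both converge in $L^2$ to $\beta p'(\beta)$. Their difference $g\cdot u/N$ therefore tends to zero in $L^2$. $\qquad\blacksquare$
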